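# A short proof of the model structures on marked categories and marked preadditive categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke, Engel, Kasprowski and Winges proved that categories, preadditive categories and their marked versions form combinatorial simplicial model categories. We give a short proof that treats the four cases at once. One objectwise choice of arrows yields both lifting axioms and the simplicial compatibility axiom. The factorizations only change the set of objects of a category. Three representing objects give both cofibrant generation and local presentability.

## 1. The theorem

A *marking* of a category $A$ is a subgroupoid $A^+$ containing all objects. Its arrows are called *marked*. A category is *preadditive* if it is enriched in abelian groups. No compatibility between addition and marking is required.

Let $\mathcal C$ be one of
$$\mathbf{Cat},\qquad \mathbf{Cat}^+,\qquad \mathbf{preAdd},\qquad \mathbf{preAdd}^+,$$
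the categories of small categories, marked categories, preadditive categories and marked preadditive categories. A *morphism* is a functor preserving whatever addition and marking are present. We use the word *arrow* for maps inside an object of $\mathcal C$. **In the two unmarked cases, "marked" means "invertible".**

For $A,B\in\mathcal C$, let $[A,B]$ be the groupoid of morphisms $A\to B$ and natural transformations with marked components. This enriches $\mathcal C$ in groupoids. Taking nerves gives the simplicial enrichment $\operatorname{Map}(A,B)=N[A,B]$. A morphism $f:A\to B$ is

- a *weak equivalence* if there is a morphism $g:B\to A$ with $gf\cong 1$ in $[A,A]$ and $fg\cong 1$ in $[B,B]$;
- a *cofibration* if it is injective on objects;
- a *fibration* if it has the right lifting property against all trivial cofibrations.

As usual, a fibration or cofibration is *trivial* if it is also a weak equivalence.

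**Theorem** ([BEKW, Theorem 1.1 and §2.2]). *These classes make $\mathcal C$ a combinatorial simplicial model category with functorial factorizations. Every object is fibrant and cofibrant.*

Our proof shows more precisely that $\mathcal C$ is locally finitely presentable. It gives four generating cofibrations and one generating trivial cofibration, all between finitely presentable objects. We use the axioms M1–M7 of [H, Definitions 7.1.3 and 9.1.6], as [BEKW] does. "Small" refers to one fixed universe; see the remark at the end.

## 2. Previous proofs and what is new

The model structure on $\mathbf{Cat}$ is classical [JT, R], and the one on $\mathbf{preAdd}$ is folklore. I know two routes to the full theorem.

The first is the direct verification in [BEKW]. It follows the standard proof for $\mathbf{Cat}$, found in [R], in treating the two lifting axioms and the pushout-product axiom separately. Related results for $*$-categories are in [D, B].

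The second, more conceptual route starts from Lack's theorem [La, Theorem 3.3]. A 2-category with finite limits and colimits has a $\mathbf{Cat}$-enriched model structure whose weak equivalences and fibrations are its equivalences and its representably defined isofibrations. Such a structure need not be cofibrantly generated.

**What is new here is the proof.** Both routes establish the enriched lifting axiom after the ordinary lifting axioms, by an additional argument. We prove it first, directly from the definitions, and both ordinary lifting axioms are then immediate. Combined with explicit factorizations, this removes the intermediate constructions of both routes.

| Task | [BEKW] | [La] | Here |
|---|---|---|---|
| Trivial cofibrations lift against isofibrations | strict deformation retraction, then conjugation | pseudocolimit, adjoint equivalence, retract argument | Proposition 2 |
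| Morphisms injective on objects lift against trivial fibrations | a second lifting construction | left to the application | Proposition 2 |
| Enriched lifting axiom | pushout-product argument with three auxiliary lemmas | a further verification | Proposition 2 |
| Factorizations | mapping cylinder and path object, using the simplicial structure | pseudolimits and pseudocolimits | two reindexings |
| Local presentability | marked graphs and a resolution by free categories | left to the application | three representing objects |

Quoting Lack's theorem as a black box would save little. One would still have to construct the limits and colimits, identify the fibrations and cofibrations, and prove cofibrant generation and local presentability. Identifying the cofibrations needs a lifting argument of its own.

Several ingredients are classical. Lemma 1 is transport of structure. The factorizations and generating maps are marked versions of those for $\mathbf{Cat}$ in [R]. The idea of deriving lifting properties from an isofibration of functor categories is familiar for quasi-categories; see [Lu, §§4.4.5 and 4.5.5].

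### Facts used without proof

We use no existence, transfer or recognition theorem for model structures. Besides elementary category theory, we use three standard facts.

**(S1)** $\mathbf{Cat}$ and $\mathbf{preAdd}$ are cocomplete [W].

**(S2)** Suppose a locally small, cocomplete category has a set of finitely presentable objects whose hom-functors are jointly faithful and jointly reflect isomorphisms. Then it is locally finitely presentable, and hence complete [AR, Theorem 1.11 and Corollary 1.28].

Call a functor $r$ between groupoids an *isofibration* if, for every object $x$, each arrow with source $rx$ is the image of an arrow with source $x$.

**(S3)** The nerve functor $N$ from groupoids to simplicial sets has a left adjoint $\Pi$, which preserves finite products [GZ]. The nerve sends equivalences to homotopy equivalences and isofibrations to Kan fibrations.

The last assertion holds because horns of dimension at least two have unique fillers in the nerve of a groupoid, while lifting horns of dimension one is the isofibration condition.

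## 3. The proof

Call a morphism $p:X\to Y$ an *isofibration* if $p^+:X^+\to Y^+$ is one. We begin with two observations.

**(O1)** An essentially surjective isofibration of groupoids is surjective on objects: to reach $y$, lift an arrow $rx\to y$.

**(O2)** Weak equivalences satisfy two-out-of-three and are closed under retracts. Indeed, they are exactly the morphisms that become invertible in the category with hom-sets $\pi_0[A,B]$, and isomorphisms in any category have both properties.

### 3.1. Lifting

**Lemma 1.** *Let $F:B\to X$ be a morphism, and choose for each object $b$ a marked arrow $u_b$ with source $Fb$. There is exactly one arrow $u:F\to F^u$ in $[B,X]$ with source $F$ and these components.*

*Proof.* The object $F^ub$ must be the target of $u_b$. For $h:b\to b'$, naturality forces
$$F^u(h)=u_{b'}\,F(h)\,u_b^{-1}.$$
This formula preserves identities and composition. It preserves sums by bilinearity, and marked arrows because $X^+$ is a groupoid. ∎

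**Proposition 2.** *Let $i:A\to B$ be a cofibration and $p:X\to Y$ an isofibration. Then*
$$q:[B,X]\longrightarrow Q:=[A,X]\times_{[A,Y]}[B,Y],\qquad F\longmapsto (Fi,\,pF),$$
*is an isofibration of groupoids. If $i$ or $p$ is a weak equivalence, then $q$ is an equivalence, and $i$ has the left lifting property against $p$.*

*Proof.* An arrow of $Q$ with source $qF$ is a pair $(\alpha,\beta)$, where $\alpha$ has source $Fi$, $\beta$ has source $pF$, and $p\alpha=\beta i$. Put $u_{ia}=\alpha_a$, which is unambiguous because $i$ is injective on objects. For every other object $b$, choose a marked lift $u_b$ of $\beta_b$ with source $Fb$. Lemma 1 gives an arrow $u:F\to F^u$, and its uniqueness assertion gives $ui=\alpha$ and $pu=\beta$. So $q$ is an isofibration.

Suppose $p$ is a weak equivalence. Then $[A,p]$ and $[B,p]$ are equivalences of groupoids. The projection $r:Q\to[B,Y]$ is a pullback of $[A,p]$. It is therefore fully faithful, since on hom-sets it is a pullback of a bijection. It is also essentially surjective, because $rq=[B,p]$ is. Thus $r$ and $rq$ are equivalences, and so is $q$.

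If $i$ is a weak equivalence, apply the same argument to the other projection $Q\to[A,X]$. It is a pullback of the equivalence $[i,Y]$, and its composite with $q$ is the equivalence $[i,X]$.

In either case $q$ is surjective on objects by (O1). An object of $Q$ is a commutative square from $i$ to $p$, and a preimage under $q$ is a diagonal filler. ∎

### 3.2. Factorizations

Call a morphism $p:X\to Y$ *fully faithful* if all the maps
$$X(x,x')\to Y(px,px')\qquad\text{and}\qquad X^+(x,x')\to Y^+(px,px')$$
are bijective.

**Lemma 3.** *A morphism $p:X\to Y$ is both an isofibration and a weak equivalence if and only if it is fully faithful and surjective on objects.*

*Proof.* If $p$ is a weak equivalence, then its underlying functor and $p^+$ are ordinary equivalences, so $p$ is fully faithful. If $p$ is also an isofibration, it is surjective on objects by (O1).

Conversely, choose an object $sy$ over each object $y$. A marked arrow $px\to y$ lifts to a marked arrow $x\to sy$, so $p$ is an isofibration. Define $s$ on arrows by inverting the bijections $X(sy,sy')\to Y(y,y')$. These inverses preserve identities, composition, sums and marked arrows, so $s$ is a morphism with $ps=1$. The marked arrows $x\to spx$ lying over $1_{px}$ are natural in $x$, because $p$ is faithful. Hence $1\cong sp$. ∎

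Given $B\in\mathcal C$ and a function $\varphi:S\to\operatorname{Ob}B$, define the *reindexing* $B_\varphi$ by
$$\operatorname{Ob}B_\varphi=S,\qquad B_\varphi(s,t)=B(\varphi s,\varphi t),$$
with composition, addition and marking taken from $B$. The projection $B_\varphi\to B$ is fully faithful, so Lemma 3 applies to it whenever $\varphi$ is surjective.

**Lemma 4.** *Every morphism $f:A\to B$ has two functorial factorizations as a cofibration followed by an isofibration. In the first the isofibration is a weak equivalence, and in the second the cofibration is.*

*Proof.* For the first, let $\varphi=(f,1):\operatorname{Ob}A\sqcup\operatorname{Ob}B\to\operatorname{Ob}B$. Then $f$ factors as
$$A\longrightarrow B_\varphi\longrightarrow B,$$
where the first morphism is the inclusion on objects and $f$ on arrows. Lemma 3 applies to the second.

For the second, let $T$ be the set of pairs $(a,u)$, where $a$ is an object of $A$ and $u$ is a marked arrow of $B$ with source $fa$. Define $\psi:T\to\operatorname{Ob}A$ by $\psi(a,u)=a$. The projection $\pi:A_\psi\to A$ has a section $j$, given by $a\mapsto(a,1_{fa})$ on objects and the identity on hom-sets. By Lemma 3 and (O2), $j$ is a trivial cofibration.

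Apply Lemma 1 to $f\pi$, choosing the arrow $u$ at the object $(a,u)$. This gives a morphism $p:A_\psi\to B$ with
$$p\bigl(h:(a,u)\to(a',u')\bigr)=u'\,f(h)\,u^{-1}.$$
Thus $pj=f$. A marked arrow $v$ with source $p(a,u)$ is the image of the marked arrow $1_a:(a,u)\to(a,vu)$, so $p$ is an isofibration.

For functoriality, consider a commutative square $lf=f'k$. The induced morphism $B_\varphi\to B'_{\varphi'}$ is $k\sqcup l$ on objects and $l$ on arrows. The induced morphism $A_\psi\to A'_{\psi'}$ is $(a,u)\mapsto(ka,lu)$ on objects and $k$ on arrows. ∎

### 3.3. Three representing objects

Consider the categories
$$P=\{0\},\qquad E=\{0\to1\},\qquad U=\{0\cong1\},$$
where $U$ has exactly one arrow between any two objects. In the marked cases, mark all arrows of $U$ and only the identities of $P$ and $E$. In the preadditive cases, replace each hom-set by the free abelian group on it, keeping any specified marking.

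Morphisms from $P$, $E$ and $U$ to $X$ are then the objects, the arrows and the marked arrows of $X$, respectively.

**Lemma 5.** *The category $\mathcal C$ is complete, cocomplete and locally finitely presentable. The objects $P,E,U$ are finitely presentable.*

*Proof.* In the unmarked cases colimits exist by (S1). In the marked cases, take the unmarked colimit and give it the marking generated by the images of the marked arrows. A functor out of it preserves the marking exactly when its restrictions to the terms of the diagram do. So this is a colimit in $\mathcal C$.

Filtered colimits are computed on the three sets of objects, arrows and marked arrows. Indeed, finitely many elements of the colimit sets, and finitely many equations between them, always come from a single stage. So the operations and axioms pass to the colimit sets, and an arrow that is invertible there is invertible at some stage. Hence $P,E,U$ are finitely presentable.

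A morphism is determined by its effect on these three sets, and it is an isomorphism if it is bijective on each. Now apply (S2). ∎

Let $P\to U$ pick the object $0$, and let $P\sqcup P\to E$ and $P\sqcup P\to U$ pick the pair $(0,1)$. Put
$$J=\{P\to U\},\qquad I=\{\,\emptyset\to P,\quad P\sqcup P\to E,\quad P\sqcup P\to U,\quad E\sqcup_{P\sqcup P}E\to E\,\},$$
where the last morphism is the fold map. All domains and codomains are finite colimits of $P,E,U$, and so are finitely presentable.

**Lemma 6.** *The fibrations are exactly the isofibrations, and these are exactly the morphisms with the right lifting property against $J$. The trivial fibrations are exactly the morphisms with the right lifting property against $I$.*

*Proof.* Lifting against $J$ is the definition of an isofibration. The morphism $P\to U$ is a section of the projection $U\to P$, which is fully faithful and surjective on objects. So $P\to U$ is a trivial cofibration by Lemma 3 and (O2), and fibrations are isofibrations. The converse is Proposition 2.

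Lifting against the four members of $I$ means, in order:

1. surjectivity on objects;
2. surjectivity on each hom-set;
3. surjectivity on each set of marked arrows $X^+(x,x')\to Y^+(px,px')$;
4. injectivity on each hom-set.

By Lemma 3, these conditions characterize the trivial fibrations. ∎

### 3.4. Tensors and cotensors

**Lemma 7.** *The simplicial category $\mathcal C$ is tensored and cotensored over simplicial sets.*

*Proof.* Let $G$ be a small groupoid. Define $B^G$ to have as objects the functors $G\to B$ with image in $B^+$, and as arrows all natural transformations. Addition and marking are componentwise.

Define $A\otimes G$ to have object set $\operatorname{Ob}A\times\operatorname{Ob}G$ and
$$(A\otimes G)\bigl((a,x),(a',x')\bigr)=\coprod_{g\in G(x,x')}A(a,a'),$$
where the coproduct is taken in sets or in abelian groups, as appropriate. Write $(h,g)$ for the arrow $h$ in the summand $g$. Composition is $(h',g')(h,g)=(h'h,g'g)$, extended bilinearly in the preadditive cases. In the marked cases, mark the arrows $(h,g)$ with $h$ marked.

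Currying gives isomorphisms of groupoids, natural in all variables:
$$[A\otimes G,B]\;\cong\;\operatorname{Fun}(G,[A,B])\;\cong\;[A,B^G].\tag{1}$$
Indeed, an object of each is the same as an ordinary functor $F:A\times G\to B$ such that every $F(-,x)$ is a morphism and every $F(1_a,g)$ is marked. An arrow of each is a natural transformation between such functors with marked components.

For a simplicial set $K$ and a groupoid $H$, (S3) gives bijections, natural in the simplicial set $L$,
$$\hom(L\times K,NH)\cong\hom(\Pi L\times\Pi K,H)\cong\hom\bigl(L,N\operatorname{Fun}(\Pi K,H)\bigr).$$
Hence $(NH)^K\cong N\operatorname{Fun}(\Pi K,H)$. Taking nerves in (1) with $G=\Pi K$ now yields
$$\operatorname{Map}(A\otimes\Pi K,B)\cong\operatorname{Map}(A,B)^K\cong\operatorname{Map}(A,B^{\Pi K}).\qquad∎$$

### 3.5. Proof of the Theorem

By Lemma 6, fibrations and isofibrations coincide. We check the axioms in order.

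- **M1 (limits and colimits)** is Lemma 5.
- **M2 (two-out-of-three)** is (O2).
- **M3 (retracts)** holds for weak equivalences by (O2). It holds for the other two classes because injections of sets, and classes defined by a lifting property, are closed under retracts.
- **M4 (lifting)** is Proposition 2.
- **M5 (functorial factorizations)** is Lemma 4.
- **M6 (tensors and cotensors)** is Lemma 7.
- **M7 (enriched lifting)** concerns, for a cofibration $i:A\to B$ and a fibration $p:X\to Y$, the map
$$\operatorname{Map}(B,X)\to\operatorname{Map}(A,X)\times_{\operatorname{Map}(A,Y)}\operatorname{Map}(B,Y).$$
Since $N$ preserves pullbacks, this map is $Nq$. By Proposition 2 and (S3), it is a Kan fibration, and it is a weak equivalence if $i$ or $p$ is.

Lemmas 5 and 6 show that $\mathcal C$ is locally finitely presentable and cofibrantly generated by $I$ and $J$. It is therefore combinatorial.

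The initial object of $\mathcal C$ is empty, so every object is cofibrant. The terminal object has a single arrow, which lifts to any identity, so every object is fibrant. ∎

**Remark on size.** The introduction of [BEKW] describes small categories as lying in a universe $\mathcal V$, with hom-sets in a smaller universe $\mathcal U$. For cocompleteness, one must use the same bound for objects and arrows, as we have done. To see this, take a set $S\in\mathcal V$ larger than every member of $\mathcal U$, and form the disjoint union of $S$ copies of the one-object category $\mathbb N$. A coequalizer identifying all its objects must keep the $S$ generators distinct, since functors to $\mathbb N$ separate them. It therefore cannot be locally $\mathcal U$-small.
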